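\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\B{\mathcal B}
\def\cA{\mathcal A}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{Correlation asymptotics for general return times\\
via scalar renewal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maps with a Gibbs Markov induced map whose return time need not be a first
return, we give a short, self-contained proof of the theorems of Bruin and
Terhesiu on the correlation function, in both finite and infinite measure.
The operator renewal theorems used in earlier proofs are replaced by one
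algebraic identity, which compares the correlation function with the scalar
renewal sequence of the return time. In infinite measure the argument also
improves the error term from $n^{-(\beta-1/2)}$ to $n^{-\beta}$.
\end{abstract}

\section{Introduction}

For a non-uniformly expanding map $f:X\to X$ with a Gibbs Markov induced map
$F=f^\varphi:Y\to Y$, the behaviour of $\int_X v\,w\circ f^n\,d\mu_X$ is
governed by the tail of $\varphi$, here of order $n^{-\beta}$. When $\varphi$
is a \emph{first return} time and $v,w$ are supported on $Y$, precise
asymptotics come from operator renewal theory. They are due to
Sarig~\cite{Sarig} and Gou\"ezel~\cite{G04} in finite measure, and to
Melbourne and Terhesiu~\cite{MT} in infinite measure. The corresponding scalar
theory goes back to \cite{Rogozin} and \cite{GL}.

Bruin and Terhesiu~\cite{BT} extended these results to \emph{general return}
times and to observables supported on all of $X$. Their proof applies
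\cite[Theorem~1]{G04} and \cite[Theorem~9.1]{MT} on the base of a Young tower,
and passes to the whole tower by a separate argument in each case. For finite
measure, Bruin, Melbourne and Terhesiu~\cite{BMT} gave a shorter and more
general version of this passage, still taking \cite{G04} as input. Much of the
difficulty lies in the quoted theorems. Their proofs follow the leading
eigenvalue and eigenprojection of a perturbed transfer operator $R(z)$ near
$z=1$. In \cite{G04} this requires modifying $R(z)$ around the unit circle and
then approximating it by polynomials; in \cite{MT} the eigenvalue is expanded
and the resulting singular Fourier integrals are estimated.

In this note we prove both theorems of \cite{BT} without those results and
without perturbing any eigenvalue. Let $P$ be integration over $Y$, let
$Q=I-P$, and let $u(z)=(1-\int_Y z^\varphi\,d\mu_0)^{-1}$ be the generating
function of the scalar renewal sequence. The key point is that
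\[
M(z)=(I-R(z))\,(u(z)P+Q)
\]
is bounded, with bounded inverse, on the whole unit disk, whether the measure
is finite or not. A few lines of algebra then show that the correlation
function is $u_n\int v\int w+O(n^{-\beta})$ (Theorem~\ref{thm-compare}), and
it only remains to expand the numbers $u_n$. The outside facts we use are the
Fredholm alternative, the Hausdorff--Young inequality and the asymptotics of
binomial coefficients.

Several ingredients are borrowed. Lemma~\ref{lemma-formula} is the discrete
form of Pollicott's formula~\cite{Pollicott} used in \cite[Section~4.3]{BMT};
it is equivalent to the tower decomposition of \cite{G05,BT}. Removing a
singularity by a factor of the form $uP+Q$ is a classical device for
operator-valued functions, see \cite{GS}. That operator renewal sequences are
scalar up to $O(n^{-\beta})$ was known in finite measure as a consequence of
\cite{G04} (see \cite[Section~4.2]{BMT}), and comparison with the scalar
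problem in infinite measure appears in \cite{T16}. Further credits are given
in Sections~\ref{sec-finite} and~\ref{sec-infinite}.

\medskip\noindent
{\bf Notation:} Both $x_n\ll y_n$ and $x_n=O(y_n)$ mean $|x_n|\le Cy_n$, with
$C$ independent of $n$ and of the observables. The open unit disk is $\D$. The
coefficients of a power series $b$ are $b_n$, and
$\|b\|_\D=\sup_{z\in\D}\|b(z)\|$. We often omit the argument $z$.

\section{The induced map and standing assumptions}\label{sec-frame}

Let $f:X\to X$ be measurable, $Y\subset X$, and let $\varphi:Y\to\N$ be such
that $F=f^\varphi$ maps $Y$ to itself and preserves a probability measure
$\mu_0$. We take $F$ to be Gibbs Markov in the sense of \cite{BT}. That is,
$Y$ has a countable partition $\alpha$ into sets $a$ of positive measure on
which $\varphi$ is constant, each $F:a\to Y$ is a bijection mod $\mu_0$, and
$p=\log\frac{d\mu_0}{d\mu_0\circ F}$ satisfies
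\begin{equation}\label{eq-GM}
e^{p(y)}\le C_1\mu_0(a),\qquad
|e^{p(y)}-e^{p(y')}|\le C_1\mu_0(a)\,\theta^{s(y,y')}\qquad(y,y'\in a)
\end{equation}
for some $C_1>0$ and $\theta\in(0,1)$. Here $s(y,y')$ is the least $n\ge0$ for
which $F^ny$ and $F^ny'$ lie in different elements of $\alpha$. The
\emph{reinduce time} is $\rho(y)=\#\{0\le i<\varphi(y):f^iy\in Y\}$. Our
assumptions are:
\begin{itemize}
\item[\bf(H0)] One of the following holds.
\begin{itemize}
\item[\bf a)] Finite measure: $\mu_0(\varphi>n)=O(n^{-\beta})$ with $\beta>1$.
\item[\bf b)] Infinite measure: $\mu_0(\varphi>n)=cn^{-\beta}+O(n^{-2\beta})$
with $c>0$, $\frac12<\beta<1$.
\end{itemize}
\item[\bf(H1)] $\int_{\{\varphi>n\}}\rho\,d\mu_0\ll\mu_0(\varphi>n)$ for
$n\ge0$.
\item[\bf(H2)] For $a\in\alpha$ and $0\le i<\varphi(a)$, the set $f^ia$ lies
in $Y$ or in $X\setminus Y$.
\item[\bf(H3)] $\gcd\{\varphi(a):a\in\alpha\}=1$.
\end{itemize}

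\begin{remark}
Condition (H3) is implicit in \cite{BT}. It is equivalent to property (P2)
below, which is used there. It cannot simply be dropped: if $\varphi$ is a
first return time with even values, then the correlation of $1_Y$ with itself
vanishes at all odd times.
\end{remark}

The $f$-invariant measure $\mu_X$, of total mass
$\bar\varphi=\int_Y\varphi\,d\mu_0\le\infty$, is defined by
\begin{equation}\label{eq-muX}
\int_X\psi\,d\mu_X=\int_Y\sum_{0\le i<\varphi}\psi\circ f^i\,d\mu_0 .
\end{equation}

\section{Results for the map $f$}\label{sec-results}

Put $\tau^*(x)=1+\min\{i\ge0:f^ix\in Y\}$. By (H2), $\rho$ is constant on each
$a\in\alpha$, and $\tau^*$ is constant on $f^ia$ for $0\le i<\varphi(a)$. Fix
$\eps>0$. The weighted norms of \cite{BT} are
$\|v\|_\infty^*=\sup_X(\tau^*)^{1+\eps}|v|$ and
\[
\|v\|_\theta^*=\|v\|_\infty^*+
\sup_{a\in\alpha}\ \sup_{0\le i<\varphi(a)}\ \sup_{y,y'\in a}\
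\tau^*(f^ia)^{1+\eps}\,\frac{|v(f^iy)-v(f^iy')|}{\theta^{s(y,y')}} .
\]
From now on (H1)--(H3) are in force, and $v,w:X\to\R$ satisfy
$\|v\|_\theta^*<\infty$ and $\|w\|_\infty^*<\infty$. The following estimates
hold for $n\ge2$.

\begin{thm}[finite measure]\label{thm-finite}
Under (H0) a), with $\mu=\mu_X/\bar\varphi$,
\[
\int_X v\,w\circ f^n\,d\mu
=\Big(1+\frac1{\bar\varphi}\sum_{j>n}\mu_0(\varphi>j)\Big)
\int_Xv\,d\mu\int_Xw\,d\mu+O(\zeta_n\|v\|_\theta^*\|w\|_\infty^*),
\]
where $\zeta_n$ is $n^{-\beta}$ if $\beta>2$, $n^{-2}\log n$ if $\beta=2$, and
$n^{-(2\beta-2)}$ if $\beta<2$.
\end{thm}

\begin{thm}[infinite measure]\label{thm-infinite}
Under (H0) b), let $m=\lceil\beta/(1-\beta)\rceil$. There are real constants
$d_0,\dots,d_{m-1}$, determined by the distribution of $\varphi$, such that
\[
\int_X v\,w\circ f^n\,d\mu_X
=\sum_{j=0}^{m-1}d_j\,n^{(j+1)(\beta-1)}\int_Xv\,d\mu_X\int_Xw\,d\mu_X
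+O(n^{-\beta}\|v\|_\theta^*\|w\|_\infty^*).
\]
\end{thm}

\begin{remark}
The statement in \cite{BT} keeps the terms with $j<q$, where
$q=\max\{j\ge0:2(j+1)\beta>2j+1\}$, and has error $n^{-(\beta-1/2)}$. It
follows from Theorem~\ref{thm-infinite}. Indeed,
$(q+1)(1-\beta)<\frac12\le(q+2)(1-\beta)$, so $q<m$ and each term with
$j\ge q$ is $O(n^{-(\beta-1/2)})$. For improved error terms under a stronger
tail expansion than (H0) b), see \cite{T15}.
\end{remark}

Both theorems come from a single comparison. Define the scalar renewal
sequence $(u_n)$ by
\[
g(z)=\int_Yz^\varphi\,d\mu_0,\qquad
u(z)=\frac1{1-g(z)}=\sum_{n\ge0}u_nz^n .
\]
For $z\in\bar\D$, the equality $g(z)=1$ forces $z^\varphi=1$ a.e. Hence, by
(H3),
\begin{equation}\label{eq-g}
g(z)\ne1\qquad\text{for }z\in\bar\D\setminus\{1\}.
\end{equation}

\begin{thm}\label{thm-compare}
Under either form of (H0),
\[
\int_X v\,w\circ f^n\,d\mu_X=u_n\int_Xv\,d\mu_X\int_Xw\,d\mu_X
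+O(n^{-\beta}\|v\|_\theta^*\|w\|_\infty^*).
\]
\end{thm}

\section{Transfer operators for the induced map}\label{sec-operators}

Let $\B$ be the space of complex functions on $Y$ that are Lipschitz for
$\theta^{s}$, with norm $\|\psi\|_\theta=|\psi|_\infty+\Lip(\psi)$; suprema
here are essential. Let $L$ be the transfer operator of $F$ with respect to
$\mu_0$, and put
\[
R(z)\psi=L(z^\varphi\psi),\qquad P\psi=\int_Y\psi\,d\mu_0,\qquad Q=I-P .
\]
Then $R(1)=L$, $LP=PL=P$ and $PR(z)P=g(z)P$. We use three standard properties
of Gibbs Markov maps, proved for completeness in Appendix~\ref{sec-app}.
\begin{itemize}
\item[\bf(P1)] $I-L+P$ is invertible on $\B$.
\item[\bf(P2)] For $z\in\bar\D\setminus\{1\}$, $I-R(z)$ has an inverse $T(z)$
on $\B$.
\item[\bf(P3)] $\|L(1_a\psi)\|_\theta\le
2C_1\mu_0(a)\big(\sup_a|\psi|+\Lip(\psi|_a)\big)$ for $a\in\alpha$.
\end{itemize}

Let $\cT$ be the class of power series $b$, with coefficients in a Banach
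space, for which
\[
\|b\|_\cT:=\sup_{n\ge0}\,(n+1)^\beta\sum_{j\ge n}\|b_j\|<\infty .
\]
Such series are continuous on $\bar\D$. By (H0) and (P3), $g$ and $R$ belong
to $\cT$. The observables enter through
\[
A(z)=\sum_{0\le j<\varphi}z^j\,w\circ f^j\in L^1(\mu_0),\qquad
B(z)=L\Big(\sum_{0\le i<\varphi}z^{\varphi-i}\,v\circ f^i\Big)\in\B .
\]

\begin{lemma}\label{lemma-formula}
Suppose $\|v\|_\theta^*\le1$ and $\|w\|_\infty^*\le1$. Then
$\|A\|_\cT\ll1$, $\|B\|_\cT\ll1$, and there are numbers
$J_n\ll(n+1)^{-\beta}$ such that, for $z\in\D$,
\begin{equation}\label{eq-formula}
\sum_{n\ge0}z^n\int_Xv\,w\circ f^n\,d\mu_X
=\int_YA\cdot TB\,d\mu_0+\sum_{n\ge0}J_nz^n .
\end{equation}
\end{lemma}

\begin{proof}
From one visit to $Y$ until just before the next, $\tau^*$ takes each value at
most once. So
$\sigma:=\sum_{i<\varphi}(\tau^*\circ f^i)^{-1-\eps}
\le\rho\sum_{k\ge1}k^{-1-\eps}$.
Using (P3) for $B$, and then (H1) and (H0),
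\[
\sum_{j\ge n}\|A_j\|_{L^1}+\sum_{j>n}\|B_j\|_\theta
\ll\int_{\{\varphi>n\}}\sigma\,d\mu_0\ll(n+1)^{-\beta}.
\]
As $B_0=0$, this bounds $\|A\|_\cT$ and $\|B\|_\cT$.

By \eqref{eq-muX}, the left side of \eqref{eq-formula} is the absolutely
convergent expression
\[
\int_Y\sum_{i<\varphi}\ \sum_{l\ge i}z^{l-i}\,v\circ f^i\;w\circ f^l\,d\mu_0 .
\]
Let $\sum J_nz^n$ collect the terms with $l<\varphi$. Then
$|J_n|\le\int_{\{\varphi>n\}}\sigma\,d\mu_0$. Every other $l$ is uniquely
$\varphi_k+j$, where $\varphi_k=\varphi+\dots+\varphi\circ F^{k-1}$, $k\ge1$
and $0\le j<\varphi\circ F^k$. Since
$l-i=(\varphi-i)+\varphi_{k-1}\circ F+j$ (with $\varphi_0=0$), the terms with a
given $k$ contribute
\[
\int_YB\,z^{\varphi_{k-1}}\,A\circ F^{k-1}\,d\mu_0
=\int_YA\cdot R^{k-1}B\,d\mu_0 .
\]
Finally $\sum_{k\ge1}R^{k-1}B=TB$ in $L^\infty$, because
$|R(z)\psi|_\infty\le|z|\,|\psi|_\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

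\subsection{Ingredients: two lemmas on power series}

Error terms will lie in a class $\cA$ of analytic functions on $\D$ with
values in a Banach space. With $\Delta_hb(z)=b(e^{ih}z)-b(z)$, it is defined
by finiteness of
\[
\|b\|_\cA=
\begin{cases}
\ \displaystyle\sup_{n\ge0}\,(n+1)^\beta\|b_n\| &\text{under (H0) a)},\\[3mm]
\ \displaystyle\|b\|_\D+\sup_{0<r<1,\ h>0}h^{-\beta}
\int_{-\pi}^\pi\|\Delta_hb(re^{it})\|\,dt &\text{under (H0) b)}.
\end{cases}
\]
In both cases $\cA$ contains the constants and its elements are bounded on
$\D$. A \emph{product} below is any bilinear map of norm at most one, such as
composing operators, applying an operator to a vector, or pairing $L^1$ with
$\B$.

\begin{lemma}\label{lemma-algebra}
Under either form of (H0):
\begin{itemize}
\item[(a)] $\|b_n\|\ll n^{-\beta}\|b\|_\cA$ for $n\ge1$.
\item[(b)] $\|b\tilde b\|_\cA\ll\|b\|_\cA\|\tilde b\|_\cA$ for every product.
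\item[(c)] If $b\in\cA$ has invertible values in a unital Banach algebra and
$\|b^{-1}\|_\D<\infty$, then $b^{-1}\in\cA$.
\item[(d)] If $b\in\cT$, then
$\|b\|_\cA+\|u\,(b-b(1))\|_\cA\ll\|b\|_\cT$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemma-scalar}
Under (H0) a),
$\bar\varphi\,u_n=1+\bar\varphi^{-1}\sum_{j>n}\mu_0(\varphi>j)+O(\zeta_n)$.
Under (H0) b), $u_n=\sum_{j<m}d_jn^{(j+1)(\beta-1)}+O(n^{-\beta})$, with $d_j$
given by \eqref{eq-dj}.
\end{lemma}

Neither lemma involves the dynamics. They are proved in
Sections~\ref{sec-finite} and~\ref{sec-infinite}.

\subsection{The factorization}

\begin{lemma}\label{lemma-key}
$T-uP\in\cA$.
\end{lemma}

\begin{proof}
Let $D=u(L-R)$, which lies in $\cA$ by Lemma~\ref{lemma-algebra}(d). From
$LP=PL=P$ and $PRP=gP$ we get
\[
u(I-R)P=DP,\qquad uP(I-R)=PD,\qquad PDP=P .
\]
Therefore
\[
M:=(I-R)(uP+Q)=DP+(I-R)Q\in\cA .
\]
By (P2), $M^{-1}=((1-g)P+Q)T$ is continuous on $\bar\D\setminus\{1\}$. To
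bound it near $1$, use $DP=P+QDP$ to write
\[
M=(I+QDP)(I-L+P)+(L-R)Q .
\]
Since $(QDP)^2=0$, the first term has inverse $(I-L+P)^{-1}(I-QDP)$, which is
bounded on $\D$. The second term tends to $0$ as $z\to1$. So
$\|M^{-1}\|_\D<\infty$, and $M^{-1}\in\cA$ by Lemma~\ref{lemma-algebra}(c).
Subtracting $uPM=uP+PDQ$ from $TM=uP+Q$ gives
\[
T-uP=(Q-PDQ)\,M^{-1}\in\cA .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-finite}, \ref{thm-infinite}
and~\ref{thm-compare}}

\begin{proof}[Proof of Theorem~\ref{thm-compare}]
We may assume $\|v\|_\theta^*\le1$ and $\|w\|_\infty^*\le1$. Put
$\hat A=\int_YA\,d\mu_0$ and $\hat B=\int_YB\,d\mu_0$. By \eqref{eq-muX},
$\hat A(1)=\int_Xw\,d\mu_X$ and $\hat B(1)=\int_Xv\,d\mu_X$. Now
\begin{multline*}
\int_YA\cdot TB\,d\mu_0-u\,\hat A(1)\hat B(1)\\
=\int_YA\cdot(T-uP)B\,d\mu_0+u\big(\hat A-\hat A(1)\big)\hat B
+\hat A(1)\,u\big(\hat B-\hat B(1)\big).
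\end{multline*}
Each term on the right has $\cA$-norm $O(1)$, by Lemmas~\ref{lemma-formula},
\ref{lemma-key} and~\ref{lemma-algebra}(b),(d). Its $n$-th coefficient is
therefore $O(n^{-\beta})$, and \eqref{eq-formula} gives the result.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-finite} and~\ref{thm-infinite}]
Insert Lemma~\ref{lemma-scalar} into Theorem~\ref{thm-compare}. In the finite
case substitute $\mu_X=\bar\varphi\mu$.
\end{proof}

\section{Proofs of the lemmas on power series (finite measure case)}
\label{sec-finite}

Assume (H0) a). Lemma~\ref{lemma-algebra}(c) is then a known form of Wiener's
lemma. We include a proof by Brandenburg's spectral radius
argument~\cite{Brandenburg}; compare \cite{Sun}.

\begin{proof}[Proof of Lemma~\ref{lemma-algebra}]
Part (a) is the definition. Let $\|b\|_1=\sum\|b_n\|\ll\|b\|_\cA$. Splitting
the convolution at $n/2$ gives
\begin{equation}\label{eq-product}
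\|b\tilde b\|_\cA\le2^\beta\big(\|b\|_\cA\|\tilde b\|_1
+\|b\|_1\|\tilde b\|_\cA\big),
\end{equation}
which proves (b).

(c) Cauchy's estimate $\|b_n\|\le\|b\|_\D$ shows that every $b\in\cA$ satisfies
\begin{equation}\label{eq-interp}
\|b\|_1\le\int_0^\infty\min\{\|b\|_\D,\,x^{-\beta}\|b\|_\cA\}\,dx
=\tfrac{\beta}{\beta-1}\,\|b\|_\D^{1-1/\beta}\|b\|_\cA^{1/\beta}.
\end{equation}
Let $b$ be as in (c). It is uniformly continuous, so for some $r<1$ the
function $\eta(z)=1-b(rz)^{-1}b(z)$ has $\|\eta\|_\D\le\frac12$. As
$b(rz)^{-1}$ is analytic on a larger disk, it lies in $\cA$, and so does
$\eta$. By (b), the limit $\lambda=\lim_k\|\eta^k\|_\cA^{1/k}$ exists and is
finite. By \eqref{eq-product} and \eqref{eq-interp},
\[
\|\eta^{2k}\|_\cA\ll2^{-k(1-1/\beta)}\|\eta^k\|_\cA^{1+1/\beta}.
\]
Taking $k$-th roots gives $\lambda^2\le2^{-(1-1/\beta)}\lambda^{1+1/\beta}$,
so $\lambda\le\frac12$. Thus $b(z)^{-1}=\sum_k\eta(z)^k\,b(rz)^{-1}$ converges
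in $\cA$.

(d) Both $b$ and $(b(1)-b)/(1-z)=\sum_nz^n\sum_{j>n}b_j$ have $\cA$-norm at
most $\|b\|_\cT$. In particular
\[
G:=\frac{1-g}{1-z}=\sum_{n\ge0}\mu_0(\varphi>n)z^n\in\cA .
\]
By \eqref{eq-g} and $G(1)=\bar\varphi$, the continuous function $G$ has no
zero in $\bar\D$. So $(1-z)u=1/G\in\cA$ by (c), and (d) follows from (b).
\end{proof}

The next proof is the scalar form of an expansion used in \cite{Sarig,G04};
estimating coefficients through a derivative is also a device from \cite{G04}.

\begin{proof}[Proof of Lemma~\ref{lemma-scalar}]
Let $\eta=1-G/\bar\varphi$ and $E=\eta/(1-z)$, so that
$E_n=\bar\varphi^{-1}\sum_{j>n}\mu_0(\varphi>j)$. From
$1/G=(1+\eta)/\bar\varphi+\eta^2/G$ we obtain
\[
u=\frac1{\bar\varphi}\Big(\frac1{1-z}+E\Big)+\frac{\eta E}{G}.
\]
It remains to show that $(\eta E/G)_n\ll\delta_n$, where
$\delta_n=n^{-\beta}\sum_{j=1}^nj^{1-\beta}$ is comparable to $\zeta_n$. We
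have $(\eta E)'=2\eta'E+E^2$, and both $\eta'$ and $E$ have coefficients
$O((n+1)^{1-\beta})$. Splitting convolutions at $n/2$ gives first
$n(\eta E)_n\ll n\delta_n$ and then, since $1/G\in\cA$,
\[
(\eta E/G)_n\ll\max_{n/2\le j\le n}\delta_j+n^{-\beta}\sum_{j=1}^n\delta_j
\ll\delta_n .
\]
The last step uses $\delta_j\le j^{1-\beta}$.
\end{proof}

\section{Proofs of the lemmas on power series (infinite measure case)}
\label{sec-infinite}

Assume (H0) b) and write $\xi=1-z$. Then $|\xi|\ge|t|/\pi$ for
$z=re^{it}\in\D$ with $|t|\le\pi$. For real $\gamma$, the binomial series
satisfies
\begin{equation}\label{eq-binom}
(\xi^\gamma)_n=\frac{n^{-\gamma-1}}{\Gamma(-\gamma)}+O(n^{-\gamma-2}).
\end{equation}
Since $\beta+1>2\beta$, condition (H0) b) says that
\begin{equation}\label{eq-H}
\frac{1-g}{\xi}=\sum_{n\ge0}\mu_0(\varphi>n)z^n=\kappa\,\xi^{\beta-1}+H,
\qquad\kappa=c\,\Gamma(1-\beta),\quad H_n\ll n^{-2\beta}.
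\end{equation}

We use the following observation twice. Let $0<\gamma<1$ and suppose
$\sum_{j\ge n}\|b_j\|\ll n^{-\gamma}$. Then $b$ is $\gamma$-H\"older on
$\bar\D$: if $|z-z'|=\delta>0$, then
\[
\|b(z)-b(z')\|\le\sum_j\|b_j\|\min\{2,j\delta\}
\le\delta\sum_{n=1}^{\lceil2/\delta\rceil}\sum_{j\ge n}\|b_j\|\ll\delta^\gamma.
\]
Hence $K=(b-b(1))/\xi^\gamma$ is bounded. The product rule
$\Delta_hb=\xi^\gamma\Delta_hK+K(e^{ih}z)\Delta_h\xi^\gamma$ then gives, at
$z=re^{it}$,
\begin{equation}\label{eq-quotient}
\|\Delta_hK\|\ll|t|^{-\gamma}\big(\|\Delta_hb\|+|\Delta_h\xi^\gamma|\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma-algebra}]
(a) We shift by half a period, as in \cite{GL,MT,BT}. For $h=\pi/n$ the $n$-th
coefficient of $\Delta_hb$ is $-2b_n$. So
$4\pi r^n\|b_n\|\le(\pi/n)^\beta\|b\|_\cA$ by Cauchy's formula. Let $r\to1$.

Parts (b) and (c) follow from the pointwise bounds
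\[
\|\Delta_h(b\tilde b)\|\le\|b\|_\D\|\Delta_h\tilde b\|
+\|\tilde b\|_\D\|\Delta_hb\|,\qquad
\|\Delta_h(b^{-1})\|\le\|b^{-1}\|_\D^2\,\|\Delta_hb\| .
\]

(d) Let $\|b\|_\cT\le1$. Both $b$ and $\xi^\beta$ are $\beta$-H\"older, so for
$\gamma=\beta$ the right side of \eqref{eq-quotient} is
$O(h^\beta|t|^{-\beta})$. As $|t|^{-\beta}$ is integrable, $b$ and
$(b-b(1))/\xi^\beta$ have $\cA$-norm $O(1)$. In particular
\[
G:=\frac{1-g}{\xi^\beta}=\kappa+\xi^{1-\beta}H\in\cA .
\]
By \eqref{eq-g} and $G(1)=\kappa$, the continuous function $G$ has no zero in
$\bar\D$. So $\xi^\beta u=1/G\in\cA$ by (c), and (d) follows from (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-scalar}]
First, $\xi^\gamma\in\cA$ for all $\gamma\ge0$. Indeed it is bounded, and for
$\gamma>0$ we have
$\int|\Delta_h\xi^\gamma|\,dt\le h\gamma\int|\xi|^{\gamma-1}dt\ll h$.

Next let $\gamma=2\beta-1$. We claim that $K=(H-H(1))/\xi^\gamma\in\cA$. The
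observation above applies to $H$, so by \eqref{eq-quotient} it suffices to
show $\int|t|^{-\gamma}|\Delta_hb|\,dt\ll h^\beta$ for $b=H$ and
$b=\xi^\gamma$. In both cases $b_n\ll n^{-2\beta}$, and therefore
$(\Delta_hb)_n=(e^{inh}-1)b_n\ll h^\beta n^{-\beta}$. Since $\beta>\frac12$ and
$\beta>\gamma$, we can choose $\ell$ with $1/\beta<\ell<\min\{2,1/\gamma\}$.
Let $\ell'$ be the conjugate exponent. By the Hausdorff--Young inequality, the
$L^{\ell'}(dt/2\pi)$ norm of a Fourier series with coefficients $c_n$ is at
most $(\sum|c_n|^\ell)^{1/\ell}$. Together with H\"older's inequality this
gives
\[
\int_{-\pi}^\pi|t|^{-\gamma}|\Delta_hb(re^{it})|\,dt
\ll\Big(\int_{-\pi}^\pi|t|^{-\gamma\ell}dt\Big)^{1/\ell}\,
h^\beta\Big(\sum_{n\ge1}n^{-\beta\ell}\Big)^{1/\ell}\ll h^\beta,
\]
proving the claim.

Now $G=\kappa(1-\chi)+\xi^\beta K$ with $\chi=-H(1)\,\xi^{1-\beta}/\kappa$.
Put $S=\kappa^{-1}\sum_{j<m}\chi^j\in\cA$. Then $1-GS=\chi^m-\xi^\beta KS$, so
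\[
u-\xi^{-\beta}S=\frac{\xi^{-\beta}\chi^m-KS}{G}\in\cA,
\]
because $m(1-\beta)\ge\beta$. Hence $u_n=(\xi^{-\beta}S)_n+O(n^{-\beta})$.
Applying \eqref{eq-binom} to each power $\xi^{j(1-\beta)-\beta}$ gives the
expansion, with
\begin{equation}\label{eq-dj}
d_j=\frac{(-H(1))^j}{\kappa^{j+1}\,\Gamma\big(\beta-j(1-\beta)\big)} .
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
We have $d_0=\sin(\pi\beta)/(\pi c)$. For $j\ge1$ the constants depend on
$H(1)$ as well as on $\beta$ and $c$. This number plays the role of $c_H$ in
\cite{MT}; the footnote to the theorem in \cite{BT} omits this dependence.
\end{remark}

\appendix
\section{Verifying properties (P1)--(P3)}\label{sec-app}

The argument is standard. Let $x_a$ be the $F$-preimage of $x$ in $a$. Then
$L(1_a\psi)(x)=e^{p(x_a)}\psi(x_a)$ and $s(x_a,x'_a)=s(x,x')+1$, so (P3) is
immediate from \eqref{eq-GM}.

Let $|z|\le1$. Since $\sum_ae^{p(x_a)}=1$, we have
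$|R(z)\psi|_\infty\le|z||\psi|_\infty$ and
$\Lip(R(z)\psi)\le\theta\Lip(\psi)+C_1|\psi|_\infty$. Iterating,
$\|R(z)^n\psi\|_\theta\ll\theta^n\Lip(\psi)+|\psi|_\infty$. Let $\Pi_n$ average
over $n$-cylinders. Then $|\psi-\Pi_n\psi|_\infty\le\theta^n\Lip(\psi)$ and
$\Lip(\Pi_n\psi)\le\Lip(\psi)$, so $\|R(z)^n(I-\Pi_n)\|\ll\theta^n$. The
operator $R(z)^n\Pi_n$ is a sum of operators of rank at most one, one for each
cylinder $[a_1,\dots,a_n]$. By (P3) their norms are at most
$\prod_i2C_1\mu_0(a_i)$, which is summable. Thus for large $n$ both $R(z)^n$
and $(L-P)^n=L^n-P$ are at distance less than $1$ from a compact operator. By
the Fredholm alternative, $I-R(z)$ and $I-L+P$ are invertible as soon as they
are injective.

Suppose $R(z)\psi=\psi\ne0$. Then $|z|=1$ and
\[
\int_Y|\psi\circ F-z^\varphi\psi|^2\,d\mu_0
=2\int_Y|\psi|^2\,d\mu_0-2\operatorname{Re}\int_Y\bar\psi\,R(z)\psi\,d\mu_0=0 .
\]
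So $\psi(x)=z^{\varphi(a)}\psi(x_a)$ for every $a$ and a.e.\ $x$, which gives
$\Lip(\psi)\le\theta\Lip(\psi)$. Hence $\psi$ is constant, $z^{\varphi(a)}=1$
for all $a$, and $z=1$ by (H3). This proves (P2). If $(I-L+P)\psi=0$, then
applying $P$ gives $P\psi=0$. So $L\psi=\psi$, and $\psi$ is a constant with
mean zero. This proves (P1).

\begin{thebibliography}{99}

\bibitem{Brandenburg} L.~H. Brandenburg, On identifying the maximal ideals in
Banach algebras, \emph{J. Math. Anal. Appl.} 50 (1975), 489--510.

\bibitem{BMT} H. Bruin, I. Melbourne, D. Terhesiu, Sharp polynomial bounds on
decay of correlations for multidimensional nonuniformly hyperbolic systems and
billiards, \emph{Ann. H. Lebesgue} 4 (2021), 407--451; arXiv:1811.07775.

\bibitem{BT} H. Bruin, D. Terhesiu, Upper and lower bounds for the correlation
function via inducing with general return times, arXiv:1504.05064 (2015).

\bibitem{GL} A. Garsia, J. Lamperti, A discrete renewal theorem with infinite
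mean, \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.

\bibitem{GS} I.~C. Gohberg, E.~I. Sigal, An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e,
\emph{Math. USSR-Sb.} 13 (1971), 603--625.

\bibitem{G04} S. Gou\"ezel, Sharp polynomial estimates for the decay of
correlations, \emph{Israel J. Math.} 139 (2004), 29--65.

\bibitem{G05} S. Gou\"ezel, Berry--Esseen theorem and local limit theorem for
non uniformly expanding maps, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
41 (2005), 997--1024.

\bibitem{MT} I. Melbourne, D. Terhesiu, Operator renewal theory and mixing
rates for dynamical systems with infinite measure, \emph{Invent. Math.} 189
(2012), 61--110.

\bibitem{Pollicott} M. Pollicott, On the rate of mixing of Axiom A flows,
\emph{Invent. Math.} 81 (1985), 413--426.

\bibitem{Rogozin} B.~A. Rogozin, An estimate of the remainder term in limit
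theorems of renewal theory, \emph{Theory Probab. Appl.} 18 (1973), 662--677.

\bibitem{Sarig} O. Sarig, Subexponential decay of correlations,
\emph{Invent. Math.} 150 (2002), 629--653.

\bibitem{Sun} Q. Sun, Wiener's lemma for infinite matrices with polynomial
off-diagonal decay, \emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 567--570.

\bibitem{T15} D. Terhesiu, Improved mixing rates for infinite measure
preserving systems, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 585--614.

\bibitem{T16} D. Terhesiu, Mixing rates for intermittent maps of high
exponent, \emph{Probab. Theory Related Fields} 166 (2016), 1025--1060.

\end{thebibliography}

\end{document}
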